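\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\GT{\mathbb{GT}^+}
\newcommand\bm{\mathbf m}
\newcommand\ii{\mathbf i}
\newcommand\St{\mathrm{St}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\hs{\hat s}
\newcommand\eps{\varepsilon}

\title[Schur functions at separated points and dimers]{Schur functions at
separated points and the limit shape of dimers on contracting square-hexagon
lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Z.~Li's theorems on Schur polynomials at periodic
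points and on perfect matchings of square-hexagon lattices with piecewise
boundary conditions. A one-column switching of Young tableaux shows that,
for widely separated weights, a row of the matching is close in total
variation to $n$ independent rows of models of period one. This gives the
limit shape. A partial fraction expansion then shows that the frozen
boundary is a union of $n$ disjoint cloud curves.
\end{abstract}

\maketitle

\section{Introduction}

A Schur polynomial is a generating function of semistandard Young tableaux.
It is also, up to an explicit factor, the partition function of the dimer
model on certain domains built from rows of hexagons and rows of squares.
The variables are edge weights, and the indexing partition describes the
boundary.

Near the point $(1,\dots,1)$ the asymptotics of Schur polynomials are well
understood \cite{GP,BG}. So are the corresponding limit shapes, for lozenges
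\cite{Pe,BG,DM} and for dominoes \cite{BK}. For piecewise boundary conditions
their frozen boundaries are cloud curves in the sense of Kenyon and Okounkov
\cite{KO}. Boutillier and Li \cite{BL} extended this theory to periodically
weighted square-hexagon lattices.

Li \cite{Li} studied piecewise boundary conditions when the $n$ weights in a
period are exponentially far apart, and found that the liquid region breaks
into pieces; see \cite{Li2,Li3} for further developments. There are four main
theorems in \cite{Li}: an expansion of a Schur polynomial with repeated
variables, its asymptotics, a law of large numbers, and a description of the
frozen boundary. The expansion is a signed sum of exponentially many terms,
and the asymptotics come from comparing each term with the largest one. The
law of large numbers is proved by applying differential operators at a
non-uniform point. The frozen boundary is found by a case analysis of
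interlacing roots.

This paper reproves all four theorems. The expansion is Laplace's rule, and
we never use it. The other three follow from these observations.
\begin{enumerate}
\item In the tableau sum, which is positive, almost all the weight is carried
by tableaux that split into $n$ smaller ones. One exchanges a single letter
to see this (Lemma~\ref{switch}).
\item Comparing Schur coefficients then decouples a row of the matching into
$n$ independent parts (Proposition~\ref{decouple}). No asymptotic analysis
at a non-uniform point is needed.
\item The curve dual to each component of the frozen boundary is the graph
of a rational self-map of the upper half-plane. The geometry can be read
from its partial fractions (Lemma~\ref{pick}).
\end{enumerate}
The simpler argument also needs weaker hypotheses. Any exponential rate of
separation is allowed, a polynomial rate suffices for the limit shape, and a
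period may contain any number of rows of squares.

Besides textbook facts and the encoding of matchings by partitions, we use
two theorems of Bufetov and Gorin \cite{BG} about the point $(1,\dots,1)$.
The first is also an input of \cite{Li}. The second is not, so we include a
short proof of it, by a known method. No result of \cite{Li} is used.

The idea that one product of $n$ Schur polynomials dominates is Li's, as are
the formulas for the limits. That this product is the top component of a
restriction to block-diagonal matrices is classical. Parametrizing a liquid
region by the upper half-plane is standard \cite{Pe,DM,BK,BL}, and our
treatment of it is modelled on Biane's analysis of free convolution
\cite{Bi}. What we add is the switching estimate, the decoupling, and the
shorter route through the geometry.

Section~\ref{mr} contains the definitions and statements.
Section~\ref{comb} proves the expansion and the switching lemma.
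Sections~\ref{asy}, \ref{lim} and \ref{fro} treat the asymptotics, the law
of large numbers and the frozen boundary. Section~\ref{app} proves the second
theorem of Bufetov and Gorin.

\section{Main Results}\label{mr}

In this section we fix notation and state the four theorems.

\subsection{Partitions and Schur functions}

Write $[n]=\{1,\dots,n\}$, and let $\GT_M$ be the set of integer sequences
$\nu=(\nu_1\ge\dots\ge\nu_M\ge0)$. The counting measure and the normalized
Schur polynomial of $\nu$ are
\[
\bm(\nu)=\frac1M\sum_{j=1}^M\delta_{(\nu_j+M-j)/M},\qquad
\hs_\nu(u_1,\dots,u_k)=\frac{s_\nu(u_1,\dots,u_k,1,\dots,1)}{s_\nu(1,\dots,1)}
\quad(k\le M).
\]

\begin{theorem}[{\cite[Theorem 2.4]{Li}}]\label{A}
Let $\lambda\in\GT_N$, and let $X$ be a list in which the distinct numbers
$x_1,\dots,x_n$ occur $N_1,\dots,N_n$ times, with $\sum N_i=N$. Then
\[
s_\lambda(X)=\sum_c\ \prod_{i=1}^n x_i^{|\phi^{(i,c)}|}s_{\phi^{(i,c)}}(1,\dots,1)
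\prod_{j<k,\ c(j)\ne c(k)}\frac1{x_{c(j)}-x_{c(k)}} .
\]
Here $c$ runs over the maps $[N]\to[n]$ with $|c^{-1}(i)|=N_i$ for all $i$,
and $\phi^{(i,c)}\in\GT_{N_i}$ has the parts
$\lambda_j+|\{k>j:c(k)\ne i\}|$, $j\in c^{-1}(i)$.
\end{theorem}

In \cite{Li} the maps $c$ appear as cosets of the stabilizer of $X$.
From now on $n$ is fixed, $N=nm\to\infty$, and $\lambda\in\GT_N$ depends on
$N$.

\begin{assumption}\label{bdry}
The set $\{\lambda_j+N-j:j\in[N]\}$ consists of a fixed number of maximal
runs of consecutive integers. Divided by $N$, the runs converge to disjoint
compact intervals of positive length. Moreover $\lambda_{im}>\lambda_{im+1}$
for $1\le i<n$.
\end{assumption}

Thus the $i$th block $\{\lambda_j+N-j:(i-1)m<j\le im\}$, divided by $m$,
fills out a finite union $E_i$ of closed intervals of total length $1$. The
set $E_{i+1}$ lies strictly to the left of $E_i$. Let $\bm_i$ be Lebesgue
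measure on $E_i$.

\begin{assumption}\label{wts}
The weights $x_j=x_{j,N}>0$ are $n$-periodic in $j$, and $x_1$ does not
depend on $N$. For some $\alpha>0$ and all large $N$,
\[
\eps:=\max_{1\le i<n}x_{i+1}/x_i\le e^{-\alpha N}.
\]
\end{assumption}

These are the hypotheses of \cite{Li}, except that there $\alpha$ must be
sufficiently large.

For a compactly supported probability measure $\bm$, let
$\St_\bm(\zeta)=\int\bm(dx)/(\zeta-x)$, and let $\St_\bm^{-1}$ be its inverse
near $\zeta=\infty$. The function $H_\bm$ of \cite{BG,Li} is analytic near $1$
and is determined by
\begin{equation}\label{H}
H_\bm(1)=0,\qquad uH_\bm'(u)=\St_\bm^{-1}(\log u)-\frac u{u-1}.
\end{equation}
Put $Q_i(u)=\frac1n\bigl(H_{\bm_i}(u)-(n-i)\log u\bigr)$ for $i\in[n]$, and
extend this $n$-periodically in $i$.

\begin{theorem}[{\cite[Theorem 2.9]{Li}}]\label{B}
Under Assumptions~\ref{bdry} and \ref{wts}, for each fixed $k$,
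\[
\frac1N\log\frac{s_\lambda(u_1x_1,\dots,u_kx_k,x_{k+1},\dots,x_N)}
{s_\lambda(x_1,\dots,x_N)}\longrightarrow\sum_{j=1}^kQ_j(u_j)
\]
uniformly in a complex neighborhood of $(1,\dots,1)$.
\end{theorem}

\subsection{The lattice}

A square-hexagon lattice has white vertices in its odd rows and black
vertices in its even rows. A black vertex has two neighbors in the row above.
A white vertex of row $2j-1$ has two neighbors in the row above if $j$
belongs to a given set $I_2$, and one otherwise. The NE--SW edges just above
row $2j$ have weight $x_j$. For $j\in I_2$, those just above row $2j-1$ have
weight $y_j>0$. The remaining edges have weight $1$. The set $I_2$ and the
weights $y_j$ are $n$-periodic and independent of $N$.

The \emph{contracting lattice} with boundary $\lambda$, normalized by
$\lambda_N=0$, has rows $1,\dots,2N+1$. Row $1$ consists of the vertices in
positions $\lambda_j+N-j$. Row $2j$ consists of the upper neighbors of the
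segment spanned by row $2j-1$. Row $2j+1$ consists of the vertices with two
neighbors in row $2j$.

\subsection{Dimer model}

Choose a perfect matching with probability proportional to the product of its
edge weights. Mark the white vertices matched upwards and the black vertices
matched downwards. Number the sites of each row from the left, starting at
$0$. If a row has $M$ marks, their positions are $\nu_j+M-j$ for some
$\nu\in\GT_M$. By \cite[Section~2]{BL}, this identifies matchings with
sequences
\[
\lambda=\mu^0\prec'\nu^1\succ\mu^1\prec'\nu^2\succ\dots\prec'\nu^N\succ\mu^N=\varnothing,
\qquad \mu^{j-1},\nu^j\in\GT_{N-j+1},
\]
in which $\nu^j=\mu^{j-1}$ for $j\notin I_2$. Here $\mu\prec\nu$ means that
$\nu/\mu$ is a horizontal strip, and $\mu\prec'\nu$ that it is a vertical
strip. The weight of the matching is
\begin{equation}\label{weight}
\prod_{j\in I_2\cap[N]}y_j^{|\nu^j|-|\mu^{j-1}|}\prod_{j=1}^Nx_j^{|\nu^j|-|\mu^j|}.
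\end{equation}

For $\kappa\in(0,1)$ and $i\in[n]$, set
\begin{align*}
Q_{i,\kappa}(z)&=\frac1{1-\kappa}\Bigl[Q_i(z)+\mathbf 1_{i=1}\,\frac\kappa n
\sum_{l\in I_2\cap[n]}\log\frac{1+y_lx_1z}{1+y_lx_1}\Bigr],\\
F_i(z)&=zQ_{i,\kappa}'(z)+\frac{n-i}n+\frac z{n(z-1)}.
\end{align*}
All contour integrals below are over a small counterclockwise circle
around $1$.

\begin{theorem}[{\cite[Theorem 2.18]{Li}}]\label{C}
Suppose that Assumptions~\ref{bdry} and \ref{wts} hold, and let
$t=N-\lfloor(1-\kappa)N\rfloor$. The moments of $\bm(\mu^t)$ converge in
probability to those of a deterministic measure $\bm^\kappa$, and
\[
\int x^p\,\bm^\kappa(dx)=\sum_{i=1}^n\frac1{2\pi\ii\,(p+1)}\oint F_i(z)^{p+1}\frac{dz}z .
\]
\end{theorem}

As in \cite{BL} and \cite[Section~6]{Li}, a point
$(\chi,\kappa)\in\RR\times(0,1)$ is \emph{frozen} if the density of
$\bm^\kappa$ at $\chi/(1-\kappa)$ is $0$ or $1$, and \emph{liquid} otherwise.
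Null sets on each horizontal line are disregarded. The \emph{frozen boundary}
is the boundary of the liquid region.

\begin{definition}[\cite{KO}]
Let $\Gamma$ be a real projective plane curve of degree $d$, and count
intersections with multiplicity. Call $\Gamma$ \emph{winding} if every real
line meets it in at least $d-2$ real points, and every real line through some
fixed point off $\Gamma$ meets it in $d$ real points. Its dual is then a
\emph{cloud curve} of class $d$.
\end{definition}

Let $\Psi_i=\exp\St_{\bm_i}$. This is the product of
$(\zeta-\beta)/(\zeta-\gamma)$ over the intervals $[\beta,\gamma]$ of $E_i$.
Define the rational function
\begin{equation}\label{J}
J_i=n-i+\frac{\Psi_i}{\Psi_i-1}-\mathbf 1_{i=1}\sum_{l\in I_2\cap[n]}
\frac{y_lx_1\Psi_i}{1+y_lx_1\Psi_i}.
\end{equation}
Degrees multiply under composition. So the degree $d_i$ of $J_i$ is the
number of intervals of $E_i$, multiplied when $i=1$ by one plus the number of
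distinct $y_l$.

\begin{theorem}[{\cite[Theorem 2.20]{Li} for $|I_2\cap[n]|\le1$}]\label{D}
Under Assumptions~\ref{bdry} and \ref{wts}, the frozen boundary is made up of
the $n$ pairwise disjoint cloud curves
\[
C_i:\quad \chi=\frac1n\Bigl(\zeta-\frac{J_i(\zeta)}{J_i'(\zeta)}\Bigr),\quad
\kappa=\frac1{J_i'(\zeta)},\qquad\zeta\in\RR\cup\{\infty\}.
\]
The class of $C_i$ is $d_i$. If $d_i\ge2$, then $C_i$ bounds one component of
the liquid region, and this component is homeomorphic to a disc.
\end{theorem}

Here, as in the formulas of \cite{Li}, a curve of class $d_i=1$ is
degenerate: it is a single point of the line $\kappa=1$ and bounds no liquid.
The proofs of Theorems~\ref{C} and \ref{D} use only $N^3\eps\to0$ in place of
$\eps\le e^{-\alpha N}$. Polynomial separation is mentioned in the
introduction of \cite{BL} and appears in the preprint version of \cite{Li2}.

\section{Schur polynomials at a general point: combinatorial results}\label{comb}

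In this section we prove Theorem~\ref{A} and then the estimate that takes its
place in the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{A}]
Start from $s_\lambda(w)=\det(w_a^{\lambda_j+N-j})/\prod_{a<b}(w_a-w_b)$.
Divide the variables into consecutive groups $W_1,\dots,W_n$ of sizes
$N_1,\dots,N_n$, and apply Laplace's expansion along these groups of rows.
The terms are indexed by the maps $c$ assigning columns to groups, and have
sign $(-1)^{\mathrm{inv}(c)}$, where $\mathrm{inv}$ counts inversions. The
$i$th minor divided by the Vandermonde determinant of $W_i$ is
$s_{\phi^{(i,c)}}(W_i)$, because
\[
\lambda_j+N-j=\bigl(\lambda_j+|\{k>j:c(k)\ne i\}|\bigr)+|\{k>j:c(k)=i\}|.
\]
Now set all variables of $W_i$ equal to $x_i$. What is left of the
denominator is $\prod_{i<i'}(x_i-x_{i'})^{N_iN_{i'}}$. Multiplied by
$(-1)^{\mathrm{inv}(c)}$, it equals
$\prod_{j<k,\,c(j)\ne c(k)}(x_{c(j)}-x_{c(k)})$.
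\end{proof}

Cut $[M]$ into consecutive nonempty blocks $B_1,\dots,B_n$. For $\nu\in\GT_M$
put $\nu^{(i)}=(\nu_j)_{j\in B_i}$. Let $U_i$ be a list of $|B_i|$ variables,
and define
\[
P_\nu(U)=\frac{s_\nu(x_1U_1,\dots,x_nU_n)}{s_\nu(x_1U_1,\dots,x_nU_n)|_{U=1}}.
\]
A \emph{mixture} is a convex combination of the products
$\prod_i\hs_{\rho^i}(U_i)$, with $\rho^i\in\GT_{|B_i|}$. These products are
linearly independent.

\begin{lemma}\label{switch}
Suppose that $x_i>0$ and $x_{i+1}/x_i\le\eps<1$. Then
\[
P_\nu(U)=(1-\delta)\prod_{i=1}^n\hs_{\nu^{(i)}}(U_i)+\delta R(U),
\]
where $R$ is a mixture and $0\le\delta\le\nu_1M^2\eps$.
\end{lemma}

\begin{proof}
Write $s_\nu$ as a sum over semistandard tableaux with letters in $[M]$. An
entry in row $r$ is at least $r$, so it lies in the block containing $r$ or
in a later block. In the second case call it \emph{stray}. A tableau without
stray entries is just an $n$-tuple of tableaux, of shapes $\nu^{(i)}$ and
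with letters in $B_i$. These tableaux contribute
$\prod_is_{\nu^{(i)}}(x_iU_i)$. They are exactly the tableaux with
$|\nu^{(i)}|$ entries in $B_i$ for every $i$, so their contribution is one
multihomogeneous component of $s_\nu(x_1U_1,\dots,x_nU_n)$. The other
components are nonnegative combinations of products of Schur polynomials,
since Littlewood--Richardson coefficients are nonnegative
\cite[I.5, I.9]{Mac}. Hence the formula holds with $\delta$ equal to the
fraction of the total weight carried by tableaux with a stray entry, where a
letter of $B_i$ has weight $x_i$.

Let $T$ be such a tableau. Take its leftmost column with a stray entry, and
the highest stray entry $b$ of that column, say in row $r\in B_i$. The
letters of $B_i$ in this column occupy the rows $\min B_i,\dots,r-1$, so some
letter of $B_i$ is missing. Let $a$ be the largest missing one. Replace $b$
by $a$, sort the column, and call the result $T'$.

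We check that $T'$ is semistandard. With $q=\max B_i$, the changed cells are
those in rows $r-h$ for $0\le h\le q-a$, and the cell in row $r-h$ now holds
$q-h$. These entries have decreased, so there is no conflict with the column
to the right. The column to the left, if any, has no stray entry. Its entry
in row $r$ is thus at most $q$, and its entry in row $r-h$ is at most $q-h$.

The weight of $T$ is at most $\eps$ times that of $T'$. Also, $T$ can be
recovered from $T'$, the column, and the letters $a,b$. So $T\mapsto T'$ is
at most $\nu_1M^2$-to-one, and $\delta\le\nu_1M^2\eps$.
\end{proof}

By moving part of the first term into $R$, we may replace $\delta$ by any
larger number not exceeding $1$.

\section{Asymptotics of the Schur polynomial}\label{asy}

In this section we deduce Theorem~\ref{B} from the following result about the
point $(1,\dots,1)$.

\begin{theorem}[{\cite[Theorem 4.2]{BG}}]\label{BG1}
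Let $\nu\in\GT_M$ satisfy $\nu_1=O(M)$ and
$\frac1M\sum_j|\nu_j/M-f(j/M)|\to0$ for a piecewise continuous $f$, and let
$\bm=\lim\bm(\nu)$. For each $k$,
$\frac1M\log\hs_\nu(u_1,\dots,u_k)\to\sum_jH_\bm(u_j)$ uniformly in a complex
neighborhood of $(1,\dots,1)$.
\end{theorem}

Cut $\lambda$ into $n$ blocks $\lambda^{(i)}$ of length $m$. Adding $(n-i)m$
to each part of $\lambda^{(i)}$ multiplies $\hs_{\lambda^{(i)}}$ by
$\prod_ju_j^{(n-i)m}$, and gives a partition whose counting measure tends to
$\bm_i$. Hence, uniformly near $(1,\dots,1)$,
\begin{equation}\label{block}
\frac1N\log\hs_{\lambda^{(i)}}(u_1,\dots,u_k)\longrightarrow\sum_{j=1}^kQ_i(u_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
By symmetry of $s_\lambda$, the ratio in the theorem is $P_\lambda(U)$, where
$U_i$ consists of the $u_j$ with $j\equiv i\pmod n$, completed by ones. Apply
Lemma~\ref{switch}, with $\delta=O(N^3e^{-\alpha N})$. By \eqref{block}, the
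product in the lemma is $\exp\bigl(N\sum_jQ_j(u_j)+o(N)\bigr)$. The
polynomial $R$ has nonnegative coefficients with sum $1$, and degree at most
$\lambda_1=O(N)$ in each variable. Since $Q_j(1)=0$, there is a fixed
neighborhood of $(1,\dots,1)$ on which, for large $N$, the product has
modulus at least $e^{-\alpha N/3}$ and $|R|\le e^{\alpha N/3}$. There
$P_\lambda$ equals the product times $1+o(1)$, uniformly.
\end{proof}

\section{Periodic dimer model: limit of the counting measure}\label{lim}

In this section we decouple a row of the matching and prove Theorem~\ref{C}.
We use the branching rule and Pieri's rule \cite[I.5]{Mac}:
\begin{equation}\label{rules}
\begin{aligned}
\sum_{\mu:\,\mu\prec\nu}z_1^{|\nu|-|\mu|}s_\mu(z_2,\dots,z_M)&=s_\nu(z_1,\dots,z_M),\\
\sum_{\nu:\,\mu\prec'\nu}y^{|\nu|-|\mu|}s_\nu(z_1,\dots,z_M)&=s_\mu(z_1,\dots,z_M)\prod_{r=1}^M(1+yz_r).
\end{aligned}
\end{equation}
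They show that mixtures remain mixtures when a variable is set equal to $1$,
and when they are multiplied by $\prod_{u\in U_i}\frac{1+cu}{1+c}$ with $c>0$.

Fix $t\le N-n$ and write $\mu=\mu^t$. Let $M_i$ be the number of
$r\equiv i\pmod n$ with $t<r\le N$. Cut $\mu$ into blocks $\mu^{(i)}$ of
lengths $M_i$, and let $U_i$ have $M_i$ variables. By the preceding remark,
there are independent random partitions $\rho^i\in\GT_{M_i}$ with
\begin{equation}\label{rho}
\EE\,\hs_{\rho^i}(U_i)=\hs_{\lambda^{(i)}}(U_i)\prod_{u\in U_i}g_i(u),\qquad
g_i(u)=\prod_{j\in I_2\cap[t]}\frac{1+y_jx_iu}{1+y_jx_i}.
\end{equation}

\begin{proposition}\label{decouple}
The total variation distance between the laws of
$(\mu^{(1)},\dots,\mu^{(n)})$ and $(\rho^1,\dots,\rho^n)$ is $O(N^3\eps)$.
\end{proposition}

\begin{proof}
Let $W(\mu)$ be the total weight, as in \eqref{weight}, of the initial
segments $(\mu^0,\nu^1,\dots,\mu^t)$ that end at $\mu$. Applying
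\eqref{rules} repeatedly gives
\begin{equation}\label{transfer}
\sum_\mu W(\mu)\,s_\mu(x_{t+1},\dots,x_N)
=s_\lambda(x_1,\dots,x_N)\prod_{j\in I_2\cap[t]}\ \prod_{r=j}^N(1+y_jx_r),
\end{equation}
an identity in $N$ free variables $x_r$. In the same way, the total weight of
the continuations of $\mu$ is $s_\mu(x_{t+1},\dots,x_N)$ times a factor
independent of $\mu$. So the probability of $\mu$ is proportional to its term
in \eqref{transfer}. Replace $x_r$ by $x_ru_r$ for $r>t$, group the $u_r$ by
the residue of $r$, and divide by the value at $u=1$. We obtain
\[
\EE\,P_\mu(U)=P_\lambda(U)\prod_{i=1}^n\prod_{u\in U_i}g_i(u),
\]
where in $P_\lambda$ each list $U_i$ is completed by ones.

Since $\mu_1\le\lambda_1+N$, Lemma~\ref{switch} applies to both sides with
$\delta=(\lambda_1+N)N^2\eps$, which we may assume is at most $1/2$. It gives
\[
(1-\delta)\,\EE\prod_i\hs_{\mu^{(i)}}(U_i)+\delta R
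=(1-\delta)\,\EE\prod_i\hs_{\rho^i}(U_i)+\delta R'
\]
with mixtures $R$ and $R'$. Comparing the coefficients of the products of
Schur polynomials shows that the distance is at most $\delta/(1-\delta)$.
\end{proof}

The partitions $\rho^i$ are covered by the law of large numbers at the point
$(1,\dots,1)$, which we prove in Section~\ref{app}.

\begin{theorem}[{\cite[Theorem 5.1]{BG}}]\label{BG2}
Let $\rho\in\GT_M$ be random with finite support, and let $M\to\infty$.
Suppose that $Q$ is analytic near $1$ and that, for each $k$,
$\frac1M\log\EE\,\hs_\rho(u_1,\dots,u_k)\to\sum_jQ(u_j)$ uniformly in a
complex neighborhood of $(1,\dots,1)$. Then the $p$th moment of $\bm(\rho)$
converges in probability to
\[
\frac1{2\pi\ii\,(p+1)}\oint\Bigl(zQ'(z)+\frac z{z-1}\Bigr)^{p+1}\frac{dz}z .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{C}]
We have $t/N\to\kappa$, $M_i/N\to(1-\kappa)/n$, and $x_i\to0$ for
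$2\le i\le n$. By \eqref{block} and \eqref{rho}, Theorem~\ref{BG2} applies to
$\rho^i$ with $Q=nQ_{i,\kappa}$. The function in parentheses is then
$nF_i-(n-i)$. By Proposition~\ref{decouple}, the moments of $\bm(\mu^{(i)})$
have the same limits as those of $\bm(\rho^i)$.

An atom of $\bm(\mu^{(i)})$ at $x$ corresponds to an atom of $\bm(\mu)$ at
$(M_ix+M_{i+1}+\dots+M_n)/(N-t)$, with mass multiplied by $M_i/(N-t)$. In the
limit, $x$ is sent to $(x+n-i)/n$ and the mass is divided by $n$. By the
binomial theorem and $\oint dz/z=0$, translating a measure by $n-i$ adds
$n-i$ to the function in parentheses. Dividing positions and masses by $n$
divides the $p$th moment by $n^{p+1}$. So block $i$ contributes
$\frac1{2\pi\ii(p+1)}\oint F_i^{p+1}\,dz/z$, as claimed.
\end{proof}

\section{Frozen Boundary}\label{fro}

In this section we prove Theorem~\ref{D}. Let $\HH$ be the open upper
half-plane, and put $\beta_i=\min E_i$ and $\gamma_i=\max E_i$. We omit the
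index $i$ when it is fixed.

\begin{lemma}\label{pick}
There are $b\in\RR$, $r_k>0$ and $\beta<p_1<\dots<p_{d-1}<\gamma$ such that
\[
J(\zeta)=\zeta+b+\sum_{k=1}^{d-1}\frac{r_k}{p_k-\zeta}.
\]
Moreover $J_i(\beta_i)=n-i$, and $J_i(\gamma_i)=n-i+1$ if $i\ge2$.
\end{lemma}

\begin{proof}
For $\zeta\in\HH$,
\begin{equation}\label{angle}
\theta_i(\zeta):=-\frac1\pi\Im\St_{\bm_i}(\zeta)
=\frac1\pi\int_{E_i}\frac{\Im\zeta}{|\zeta-x|^2}\,dx\in(0,1).
\end{equation}
So $\Psi$ maps $\HH$ into the lower half-plane, and each nonconstant term of
\eqref{J} maps $\HH$ into $\HH$. A real rational function preserving $\HH$ has
only simple real poles, with negative residues. At infinity
$\Psi=1+1/\zeta+O(\zeta^{-2})$, so $J=\zeta+O(1)$. This gives the expansion.
At a pole of $J$, the value of $\Psi$ is $1$ or negative, whereas on
$\RR\setminus[\beta,\gamma]$ it is positive and different from $1$. Finally,
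$\Psi(\beta)=0$ and $\Psi(\gamma)=\infty$.
\end{proof}

Let $L_i$ be the set of $(\chi,\kappa)\in\RR\times(0,1)$ for which the
equation
\begin{equation}\label{eq}
\zeta-\kappa J_i(\zeta)=w
\end{equation}
has a root in $\HH$ when $w=n\chi$.

\begin{lemma}\label{density}
At a point of $L_i$, the root in $\HH$ is unique. If $L_1,\dots,L_n$ are
disjoint, then their union is the liquid region.
\end{lemma}

\begin{proof}
Clearing denominators turns \eqref{eq} into an equation of degree $d$ with
leading coefficient $1-\kappa$. For $w\in\HH$ it has no real root, so the
number of roots in $\HH$ is constant. When $w$ is large and purely imaginary,
one root is asymptotic to $w/(1-\kappa)$. The others are
$p_k+\kappa r_k/w+O(w^{-2})$ and lie below the real axis. So for every
$w\in\HH$ there is exactly one root $\zeta_i(w)\in\HH$. It is simple, hence
analytic in $w$. Let $w\to n\chi$. By continuity of roots, if
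$(\chi,\kappa)\in L_i$ then the root in $\HH$ is unique and is the limit of
$\zeta_i(w)$. Otherwise $\zeta_i(w)$ tends to a real root.

By Theorem~\ref{C} and Lagrange inversion in the variable $\log z$, we have
$\St_{\bm^\kappa}(x)=\sum_i\log z_i$ for large $x$, where $z_i$ is the root of
$F_i(z)=x$ near $1$. From \eqref{H} and \eqref{J},
\[
n(1-\kappa)F_i(\Psi_i(\zeta))=\zeta-\kappa J_i(\zeta)
\qquad\text{for large }\zeta .
\]
Therefore
\[
\St_{\bm^\kappa}(x)=\sum_{i=1}^n\St_{\bm_i}\bigl(\zeta_i(n(1-\kappa)x)\bigr),
\]
first for large $x\in\HH$, and then on all of $\HH$ by analytic continuation.

As a limit of counting measures, $\bm^\kappa$ has a density with values in
$[0,1]$. By Stieltjes inversion, for almost every $\chi$ its value at
$\chi/(1-\kappa)$ is $\sum_i\lim_{w\to n\chi}\theta_i(\zeta_i(w))$. By
\eqref{angle}, the $i$th term lies in $(0,1)$ if $(\chi,\kappa)\in L_i$.
Otherwise it is $0$ or $1$, except for the finitely many $\chi$ at which an
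endpoint of an interval of $E_i$ is a root. If the $L_i$ are disjoint, the
sum thus fails to be an integer precisely on their union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
\emph{The boundary of $L_i$.}
Put $A(\zeta)=\sum_kr_k/|\zeta-p_k|^2$, so that $\Im J=(1+A)\Im\zeta$. A point
$\zeta\in\HH$ therefore solves \eqref{eq} with $w=n\chi$ for exactly one real
pair $(\chi,\kappa)=:\Phi(\zeta)$, namely
\[
\kappa=\frac1{1+A(\zeta)},\qquad n\chi=\zeta-\kappa J(\zeta).
\]
For real $\xi\notin\{p_k\}$, subtracting $\xi-\kappa J(\xi)$ from $n\chi$
gives
\[
(\zeta-\xi)\Bigl(1-\kappa-\kappa\sum_k\frac{r_k}{(\zeta-p_k)(\xi-p_k)}\Bigr).
\]
Substituting $1-\kappa=\kappa A(\zeta)$, we find
\begin{equation}\label{side}
n\chi=\xi-\kappa J(\xi)+\kappa\sum_k\frac{r_k}{p_k-\xi}\,
\frac{|\zeta-\xi|^2}{|\zeta-p_k|^2}.
\end{equation}
This shows that $\Phi$ extends continuously to the compact set
$\HH\cup\RR\cup\{\infty\}$, with $\Phi(p_k)=(p_k/n,0)$ and
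$\Phi(\infty)=(-b/n,1)$. On $\RR$ we have $1+A=J'$, so
$\Phi(\RR\cup\{\infty\})=C$.

If $d=1$, then $A=0$, $L$ is empty and $C$ is a point. If $d\ge2$, then
$\Phi:\HH\to L$ is a bijection by Lemma~\ref{density}. By continuity of roots,
$L$ is open and $\Phi^{-1}$ is continuous on it. Hence $L$ is homeomorphic to
a disc and $\partial L=C$.

\emph{Disjointness.}
Take $\xi=\beta_i$ and $\xi=\gamma_i$ in \eqref{side}. By Lemma~\ref{pick},
every point of $L_i\cup C_i$ satisfies
\[
n\chi\ge\beta_i-\kappa(n-i),\qquad\text{and}\qquad
n\chi\le\gamma_i-\kappa(n-i+1)\quad\text{if }i\ge2 .
\]
For $i<j$, the sets $E_{i+1},\dots,E_{j-1}$ have length $1$ each and lie
between $E_j$ and $E_i$. Thus $\beta_i-\gamma_j>j-i-1\ge\kappa(j-i-1)$. So the
lower bound for $i$ exceeds the upper bound for $j$, and the sets
$L_i\cup C_i$ are pairwise disjoint. By Lemma~\ref{density}, the liquid region
is $\bigcup_iL_i$.

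\emph{The cloud property.}
By its parametrization, $C$ is the envelope of the lines
$n\chi+\kappa J(\zeta)=\zeta$. Give the line $n\chi+\kappa\eta=\zeta$ the
coordinates $(\zeta,\eta)$ in the dual plane. Then $C$ is dual to the
projective closure $\Gamma$ of the graph $\eta=J(\zeta)$. By
Lemma~\ref{pick}, $\Gamma$ has degree $d$, and it has multiplicity $d-1$ at
the common point of the vertical lines. A real line through that point,
including the line at infinity, therefore meets $\Gamma$ in $d$ real points.

Any other real line has the form $\eta=a\zeta+c$. It meets the graph between
any two consecutive poles, where $J$ runs from $-\infty$ to $+\infty$. This
gives at least $d-2$ real points. If $a=0$, the line meets the graph over
each of the $d$ components of $\RR\setminus\{p_k\}$. So every real line
through the common point of the horizontal lines meets $\Gamma$ in $d$ real
points. This point is not on $\Gamma$, since $J(\zeta)\sim\zeta$. Hence
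$\Gamma$ is winding.
\end{proof}

\section{Appendix}\label{app}

In this section we prove Theorem~\ref{BG2}. The argument is the standard
cumulant expansion for invariant random matrices; compare \cite{CMSS,MN}.

Let $X$ be a unitarily invariant random Hermitian matrix with eigenvalues
$\rho_j+M-j$. If $Y$ has eigenvalues $a_j$, the
Harish-Chandra--Itzykson--Zuber formula gives
\[
\EE\,e^{\Tr XY}=\EE\,\hs_\rho(e^{a_1},\dots,e^{a_M})
\prod_{j<l}\frac{e^{a_j}-e^{a_l}}{a_j-a_l}.
\]
If only $a_1,\dots,a_k$ are nonzero, then $\frac1M\log\EE\,e^{\Tr XY}$ tends
to $\sum_jG(a_j)$, uniformly near $0$, where
\[
G(a)=Q(e^a)+\log\frac{e^a-1}a=:\sum_{r\ge1}\frac{c_r}r\,a^r .
\]
The Taylor series of $\log\EE\,e^{\Tr XY}$ is a linear combination of
products of traces $\Tr Y^r$. The products of degree at most $k$ are linearly
independent already on matrices of rank $k$. So the coefficient of $\Tr Y^r$
is $M(c_r/r+o(1))$, and every other coefficient is $o(M)$. Exponentiating and
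polarizing the part of degree $p$, we get
\[
\EE\,X^{\otimes p}=\sum_{\pi\in S_p}M^{\#\pi}\,(c_\pi+o(1))\,\pi .
\]
Here $\pi$ permutes the tensor factors, $\#\pi$ is its number of cycles, and
$c_\pi$ is the product of $c_r$ over its cycle lengths $r$. Hence, for
$\tau\in S_p$,
\[
\EE\,\Tr(\tau^{-1}X^{\otimes p})
=\sum_{\pi\in S_p}M^{\#\pi+\#(\tau^{-1}\pi)}\,(c_\pi+o(1)).
\]
The exponent is at most $p+\#\tau$. The permutations $\pi$ attaining this
bound correspond to the choices of a noncrossing partition of each cycle of
$\tau$ \cite[Lecture~23]{NS}. Take $\tau$ to be one $p$-cycle, and then a
product of two disjoint $p$-cycles in $S_{2p}$. This shows that
$M^{-p-1}\Tr X^p$, the $p$th moment of $\bm(\rho)$, has mean tending to
$m_p=\sum_{\pi\in NC(p)}c_\pi$ and variance tending to $0$.

By the free moment--cumulant relation \cite[Lecture~16]{NS}, the series
$\sum_{p\ge0}m_px^{-p-1}$ is the compositional inverse of
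\[
\frac1a+G'(a)=e^aQ'(e^a)+\frac{e^a}{e^a-1}.
\]
Lagrange inversion, with $z=e^a$, gives the integral in Theorem~\ref{BG2}.
\qed

\begin{thebibliography}{99}

\bibitem{Bi} P.~Biane, On the free convolution with a semi-circular
distribution, \emph{Indiana Univ. Math. J.} 46 (1997), 705--718.

\bibitem{BL} C.~Boutillier and Z.~Li, Limit shape and height fluctuations of
random perfect matchings on square-hexagon lattices, \emph{Ann. Inst.
Fourier} 71 (2021), 2305--2386.

\bibitem{BG} A.~Bufetov and V.~Gorin, Representations of classical Lie groups
and quantized free convolution, \emph{Geom. Funct. Anal.} 25 (2015),
763--814.

\bibitem{BK} A.~Bufetov and A.~Knizel, Asymptotics of random domino tilings
of rectangular Aztec diamonds, \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 54 (2018); arXiv:1604.01491.

\bibitem{CMSS} B.~Collins, J.~Mingo, P.~\'Sniady and R.~Speicher, Second
order freeness and fluctuations of random matrices III, \emph{Doc. Math.} 12
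(2007), 1--70.

\bibitem{DM} E.~Duse and A.~Metcalfe, Asymptotic geometry of discrete
interlaced patterns: Part I, arXiv:1412.6653.

\bibitem{GP} V.~Gorin and G.~Panova, Asymptotics of symmetric polynomials
with applications to statistical mechanics and representation theory,
\emph{Ann. Probab.} 43 (2015), 3052--3132.

\bibitem{KO} R.~Kenyon and A.~Okounkov, Limit shapes and the complex Burgers
equation, \emph{Acta Math.} 199 (2007), 263--302.

\bibitem{Li} Z.~Li, Schur function at general points and limit shape of
perfect matchings on contracting square hexagon lattices with piecewise
boundary conditions, arXiv:1807.06175.

\bibitem{Li2} Z.~Li, Fluctuations of dimer heights on contracting
square-hexagon lattices, \emph{Ann. Inst. H. Poincar\'e D},
doi:10.4171/AIHPD/174; arXiv:1809.08727.

\bibitem{Li3} Z.~Li, Limit shape of perfect matchings on rail-yard graphs,
arXiv:2110.11351.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall
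Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MN} S.~Matsumoto and J.~Novak, A moment method for invariant
ensembles, \emph{Electron. Res. Announc. Math. Sci.} 25 (2018).

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of
Free Probability}, Cambridge University Press, 2006.

\bibitem{Pe} L.~Petrov, Asymptotics of uniformly random lozenge tilings of
polygons. Gaussian free field, \emph{Ann. Probab.} 43 (2015), 1--43.

\end{thebibliography}

\end{document}
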